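\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\AC}{\mathcal A \mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\J}{{\mathcal{J}}}
\newcommand{\uu}{{\mathbf{u}}}
\newcommand{\ceil}[1]{\left \lceil #1 \right \rceil}
\newcommand{\floor}[1]{\left \lfloor #1 \right \rfloor}

\begin{document}

\title[Optimal acquaintance time of random graphs]{Optimal acquaintance time of random graphs at the connectivity threshold}
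\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dudek and Pra\l{}at proved that asymptotically almost surely the acquaintance time of $G(n,p)$ is $O(\log n/p)$ above the connectivity threshold, and that the first connected graph of the random graph process has acquaintance time $O(n)$. The correct order was left open. We show that it is $\Theta(n/\log n)$ for the first connected graph, so the trivial lower bound is tight there. More generally, we replace $\log n$ by $\log(2+pn/\log n)$ in the bound for $G(n,p)$, with leading constant $1$ when $pn \gg \log n$. This constant is best possible when $p=n^{-o(1)}$ is bounded away from $1$. We also determine the order of the acquaintance time of the first connected hypergraph in the random hypergraph process.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns a process on graphs due to Benjamini, Shinkar, and Tsur~\cite{bst}. Each vertex of a finite connected graph $G=(V,E)$ holds one \emph{agent}. A \emph{round} consists of selecting a matching of $G$ and exchanging the two agents on each of its edges. Two agents are \emph{acquainted} once they have occupied adjacent vertices, either initially or after some round. The \emph{acquaintance time} $\AC(G)$ is the least number of rounds in which all pairs of agents can be acquainted.

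A placement of the agents acquaints only $|E|$ pairs, and so
\begin{equation}\label{eq:trivial}
\AC(G) \ge \frac{\binom{|V|}{2}}{|E|}-1.
\end{equation}
In the other direction, Angel and Shinkar~\cite{AS} proved that $\AC(G)=O(|V|^{3/2})$ for every connected graph. The bound~\eqref{eq:trivial} gives the right order for expanders of bounded degree~\cite{bst} and for random geometric graphs~\cite{MP}.

\bigskip

In the \emph{random $r$-uniform hypergraph} $H_r(n,p)$, each $r$-subset of $[n]=\{1,\dots,n\}$ is an edge with probability $p=p(n)$, independently of the others. The case $r=2$ is the \emph{binomial random graph} $G(n,p)$; we refer to~\cite{bol,JLR} for its standard properties. An event holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends to $1$ as $n\to\infty$. Logarithms are natural unless a base is shown.

Let $G\in G(n,p)$ with $pn-\log n\to\infty$, so that $G$ is a.a.s.\ connected. By~\eqref{eq:trivial}, a.a.s.\ $\AC(G)=\Omega(1/p)$. Kinnersley, Mitsche, and Pra\l{}at~\cite{KMP} proved that a.a.s.\ $\AC(G)=O(\log n/p)$ above the threshold for Hamiltonicity, and that this is tight for $n^{-1/2+\eps}\le p\le 1-\eps$. Dudek and Pra\l{}at~\cite{DP} extended the upper bound down to the threshold for connectivity, and asked for the order of $\AC(G)$ for sparse random graphs. To our knowledge, these bounds have not been improved since.

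We show that $\log n/p$ is never the correct order when $pn=n^{o(1)}$, and that near the threshold the logarithmic factor disappears altogether.

\begin{theorem}\label{thm:gnp}
Let $pn-\log n\to\infty$ and $G\in G(n,p)$. Then a.a.s.
$$
\AC(G)=O\left(\frac1p\,\log\left(2+\frac{pn}{\log n}\right)\right).
$$
In particular, if also $pn=O(\log n)$, then a.a.s.\ $\AC(G)=\Theta(1/p)$.
\end{theorem}

The result has a hitting time version. Order the edges of $K_n$ uniformly at random, and let $\G(n,m)$ be the graph on $[n]$ formed by the first $m$ of them; this is the \emph{random graph process}. The main theorem of~\cite{DP} says that its first connected graph a.a.s.\ has acquaintance time $O(n)$. We determine the order.

\begin{theorem}\label{thm:hitting}
Let $M$ be the least $m$ for which $\G(n,m)$ is connected. Then a.a.s.
$$
\AC(\G(n,M))=\Theta\left(\frac{n}{\log n}\right).
$$
\end{theorem}

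Further from the threshold, the constant in Theorem~\ref{thm:gnp} can be taken to be $1+o(1)$. For dense graphs this gives the asymptotic value of the acquaintance time.

\begin{theorem}\label{thm:constant}
Fix $\eps>0$. Let $pn/\log n\to\infty$, $p\le 1-\eps$, and $G\in G(n,p)$. Then a.a.s.
$$
\floor{\log_{1/(1-p)}\left(\frac{p^2n}{3\log^3 n}\right)}\le \AC(G)\le (1+o(1))\log_{1/(1-p)}\left(\frac{pn}{\log n}\right).
$$
In particular, if also $p=n^{-o(1)}$, then a.a.s.\ $\AC(G)=(1+o(1))\log_{1/(1-p)}n$.
\end{theorem}

\noindent
The new part here is the upper bound. The lower bound is the argument of~\cite{KMP} with different parameters. We do not have a lower bound matching Theorem~\ref{thm:gnp} for $\log n\ll pn\le n^{1/2+o(1)}$.

\bigskip

The process was extended to $r$-uniform hypergraphs $H$ in~\cite{DP}. The agents move in the \emph{underlying graph} of $H$, in which two vertices are adjacent if some edge of $H$ contains both. For $2\le k\le r$, a set of $k$ agents is acquainted once it has stood inside an edge of $H$, and $\AC^k_r(H)$ is the least number of rounds in which all $k$-sets can be acquainted. Write $d=p\binom{n-1}{r-1}$ for the expected degree in $H\in H_r(n,p)$. It was shown in~\cite{DP} that for $d\ge(1+\eps)\log n$, a.a.s.\ $\AC^k_r(H)=O(\max\{n^{k-1}\log n/d,1\})$. Improving this bound and treating the random hypergraph process were posed as problems. We do both.

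\begin{theorem}\label{thm:hyper}
Fix integers $2\le k\le r$.
\begin{enumerate}[(a)]
\item If $d-\log n\to\infty$ and $d\le n^{1/(10k)}$, then for $H\in H_r(n,p)$, a.a.s.
$$
\AC^k_r(H)=O\left(\frac{n^{k-1}}{d}\log\left(2+\frac d{\log n}\right)\right).
$$
If also $d=O(\log n)$, then a.a.s.\ $\AC^k_r(H)=\Theta(n^{k-1}/d)$.
\item Add the $r$-subsets of $[n]$ one at a time in a uniformly random order, and let $H$ be the first connected hypergraph obtained. Then a.a.s.\ $\AC^k_r(H)=\Theta(n^{k-1}/\log n)$.
\end{enumerate}
\end{theorem}

\noindent
(For $d>n^{1/(10k)}$ the logarithm in (a) has order $\log n$, as in the bound of~\cite{DP}.)

\smallskip

Let us indicate where the gain comes from. In~\cite{KMP} the moves are fixed before the edges used for meetings are exposed, which costs a coupon collector factor. We let the moves depend on these edges. Some teams of agents run along paths, while other agents stand still and meet every team whose path is adjacent to them. A vertex sees about $pn$ teams, and a standing agent has $n^{\Omega(1)}$ vertices to choose from. When $pn=O(\log n)$, this is enough choice for her to see all the teams with only a constant factor of repetition.

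\bigskip

We use two concentration inequalities. If $X$ is a sum of independent indicator variables and $x\ge \E X$, then Chernoff's bound (see~\cite[Section~2.1]{JLR}) gives
\begin{equation}\label{eq:chernoff}
\Prob(X\ge 2x)\le e^{-x/3}\qquad\text{and}\qquad \Prob(X\le \E X/2)\le e^{-\E X/8}.
\end{equation}
If $X$ is a function of $m$ independent random variables, and changing any one of them changes $X$ by at most $1$, then McDiarmid's inequality~\cite{McD} gives, for $x>0$,
\begin{equation}\label{eq:mcd}
\Prob(X\le \E X-x)\le \exp(-2x^2/m).
\end{equation}
We also use K\H{o}nig's theorem that the edges of a bipartite multigraph of maximum degree $\Delta$ can be partitioned into $\Delta$ matchings.

\bigskip

Section~\ref{sec:tools} builds the strategy, in a form that serves both graphs and hypergraphs. Theorems~\ref{thm:gnp}--\ref{thm:constant} are proved in Section~\ref{sec:graphs} and Theorem~\ref{thm:hyper} in Section~\ref{sec:hypergraphs}. The last section discusses what remains open.

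\section{Existence of efficient strategies}\label{sec:tools}

Our first lemma will tell the agents where to stand. Its proof uses a second moment with weights chosen to cancel first order correlations, an idea of Achlioptas and Peres~\cite{AP}. The probability of success is then boosted by concentration, as in Frieze~\cite{Fr}.

\begin{lemma}\label{lem:cover}
Fix $C\ge1$. Let positive integers $N,S,s,K$ and a real $q\in(0,1)$ depend on $n$ in such a way that $N\to\infty$ and
$$
\log^2N\le s\le S\le Cs,\qquad S=o\left(\frac N{\log N}\right),\qquad qs\ge2,\qquad 16Ke^{-qs}\le s\log N.
$$
Let $A_1,\dots,A_S$ be disjoint sets of size $N$ with union $A$, and let $I_1,\dots,I_K$ be subsets of $[S]$ of size $s$. Let $\xi(u,j)$, for $u\in A$ and $j\in[K]$, be independent indicator variables with mean $q$. Call $\uu=(u_1,\dots,u_S)\in A_1\times\dots\times A_S$ a \emph{cover} if for every $j\in[K]$ there is $t\in I_j$ with $\xi(u_t,j)=1$.

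Then, for large $n$, with probability at least $1-\exp(-N/(100S))$ there is a probability distribution on covers under which each $u\in A$ is used with probability at most $8/N$.
\end{lemma}

\begin{proof}
Consider assignments of non-negative masses to the covers such that, for each $u\in A$, the covers using $u$ have total mass at most $1$. Let $\nu$ be the largest possible total mass. It suffices to have $\nu\ge N/8$. Changing the row $\xi(u,\cdot)$ changes $\nu$ by at most $1$, as we may discard the covers using $u$. We will show that a.a.s.\ $\nu\ge N/4$. Then $\E\nu\ge N/5$, and~\eqref{eq:mcd}, applied to the $SN$ rows, gives
$$
\Prob(\nu<N/8)\le\exp\left(-\frac{2(3N/40)^2}{SN}\right)\le\exp\left(-\frac N{100S}\right).
$$

We first define the weights. Let $X\in\Bin(s,q)$ and $\pi_i=\Prob(X=i)$. Since $qs\ge2$, we have $\pi_1/\pi_0\ge qs\ge 2$ and $\pi_2/\pi_0\ge qs(qs-q)/2\ge1$. Put
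$$
f(0)=0,\qquad f(1)=1+\frac{2\pi_0}{\pi_1},\qquad f(2)=1-\frac{\pi_0}{\pi_2},\qquad f(i)=1\ \text{ for } i\ge3.
$$
Then $f\ge0$, $\E f(X)=1$, $\E(Xf(X))=\E X$, and
$$
\Var f(X)=\pi_0+\frac{4\pi_0^2}{\pi_1}+\frac{\pi_0^2}{\pi_2}\le4\pi_0\le4e^{-qs}.
$$
Let $z=(z_1,\dots,z_s)$ consist of independent indicators with mean $q$, and let $|z|$ be their sum. Expand the symmetric function $f(|z|)$ in the usual orthonormal basis:
$$
f(|z|)=\sum_{R\subseteq[s]}\alpha_{|R|}\prod_{t\in R}\frac{z_t-q}{\sqrt{q(1-q)}}.
$$
The two identities above say that $\alpha_0=1$ and $\alpha_1=0$, so $\Var f(X)=\sum_{h\ge2}\binom sh\alpha_h^2$. If $z'$ is obtained from $z$ by keeping $m$ given coordinates and resampling the others, then
\begin{equation}\label{eq:corr}
\E\big(f(|z|)f(|z'|)\big)=1+\sum_{h\ge2}\binom mh\alpha_h^2\le 1+\frac{m(m-1)}{s(s-1)}\cdot 4e^{-qs}.
\end{equation}

For $\uu\in A_1\times\dots\times A_S$, let
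$$
w(\uu)=\prod_{j=1}^K f\Big(\sum_{t\in I_j}\xi(u_t,j)\Big).
$$
Then $\E w(\uu)=1$, and $w(\uu)>0$ only if $\uu$ is a cover. Put $a=\frac12\log N$, so that $4Ke^{-qs}/(s-1)\le a$. If $\uu$ and $\uu'$ agree in exactly $i+1$ coordinates, then they agree in at most $\min\{i+1,s\}$ coordinates of each $I_j$. Different values of $j$ involve independent variables, so~\eqref{eq:corr} yields
$$
\E\big(w(\uu)w(\uu')\big)\le e^{y_i},\qquad\text{where } y_i=a\,i\,\min\left\{\frac{i+1}s,1\right\}.
$$

For $u\in A$, let $Z_u$ be the average of $w$ over the $N^{S-1}$ tuples using $u$; thus $\E Z_u=1$. Two independent uniform tuples using $u$ agree in exactly $i$ further coordinates with probability at most $\binom SiN^{-i}$. As $y_0=0$,
$$
\Var Z_u\le\sum_{i\ge1}\binom Si N^{-i}\left(e^{y_i}-1\right).
$$
If $i+1\le s/a$, then $y_i\le i$, and so $e^{y_i}-1\le y_ie^{y_i}\le ai(i+1)e^i/s$. These terms contribute at most
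$$
\frac as\sum_{i\ge1}\frac{i(i+1)}{i!}\left(\frac{eS}N\right)^i=O\left(\frac{aS}{sN}\right)=O\left(\frac{\log N}N\right).
$$
If $i+1>s/a$, then $i\ge s/(2a)\ge\log N\ge3$, and $\binom Si\le(eS/i)^i\le(2eCa)^i$. Since $e^{y_i}\le N^{i/2}$, the $i$-th term is at most $N^{-i/3}$, and these terms contribute $O(1/N)$. Hence $\Var Z_u=O(\log N/N)$, uniformly in $u$.

The average of $w$ over all tuples is $Z=\frac1N\sum_{u\in A_1}Z_u$. It has mean $1$ and variance at most $\max_u\Var Z_u=o(1)$, so a.a.s.\ $Z\ge3/4$. Call $u\in A$ \emph{overloaded} if $Z_u>2$, and let $Y=\frac1N\sum_{u\text{ overloaded}}Z_u$. Since $x\le2(x-1)^2$ for $x\ge2$,
$$
\E Y\le\frac2N\sum_{u\in A}\Var Z_u=O\left(\frac{S\log N}N\right)=o(1),
$$
so a.a.s.\ $Y\le1/4$. Give mass $w(\uu)/(2N^{S-1})$ to every cover $\uu$ with no overloaded entry. The mass through any $u$ is at most $1$, and the total mass is at least $N(Z-Y)/2\ge N/4$, as required.
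\end{proof}

We next recall some facts about moving agents. The \emph{routing number} $\rt(G)$ of Alon, Chung, and Graham~\cite{ACG} is the least number of rounds within which every rearrangement of the agents on $G$ can be achieved. A path on $\ell$ vertices has routing number at most $\ell$~\cite{ACG}.

The \emph{path strategy} on $(v_1,\dots,v_\ell)$, used in~\cite{KMP}, alternates between two moves: swapping along all edges $v_iv_{i+1}$ with $i$ odd, and along all those with $i$ even. With each move, every agent advances one step in the cyclic sequence $v_1,\dots,v_\ell,v_\ell,\dots,v_1$. Thus the placement repeats after $2\ell$ moves, and during these moves each agent visits all vertices of the path and meets all agents on it.

For the rest of this section we separate moving from meeting. The agents move in a graph, and $k$ agents \emph{meet in} a $k$-uniform hypergraph $F$ when they occupy an edge of $F$. The next lemma is the heart of the paper.

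\begin{lemma}\label{lem:watch}
Fix $k\ge2$. Let $\ell,\tau,K$ be positive integers with $\tau\ell\le n/4$. Let $G$ be a graph on a set $W\subseteq[n]$ that has a path on at least $n/2$ vertices and satisfies $\rt(G)=O(\ell)$. For $i\in[\tau]$, let $\J_i$ be a family of at most $K$ subsets of $[\tau]\setminus\{i\}$, each of size $k-1$. Let $F\in H_k(n,\rho)$, put
$$
\mu=\rho\,\ell^{k-1},\qquad \lambda=\log\left(2+\frac{K\mu}{\log n}\right),
$$
and suppose that $1/\mu\ge\log^4n$ and $\lambda/\mu=o(\sqrt{n/\log n})$.

Then a.a.s.\ $F$ has the following property. For any disjoint sets (\emph{teams}) $X_1,\dots,X_\tau$ of at most $\ell$ agents on $W$, there is a strategy on $G$ with $O(\lambda/\rho)$ rounds in which, for all $i\in[\tau]$ and $J\in\J_i$, every $k$-set containing one agent from each of the teams $X_j$, $j\in J\cup\{i\}$, meets in $F$.
\end{lemma}

\begin{proof}
Let $q=1-(1-\rho)^{\ell^{k-1}}$, so that $\mu/2\le q\le\mu$. Set
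$$
s=\ceil{\frac{\lambda+3}q},\qquad \Phi=\ceil{\log^2n},\qquad b=\ceil{\frac{2k^ks}\Phi},\qquad S=\Phi b,\qquad N=\floor{\frac n{4S}}.
$$
We have $s\ge3\log^4n$, so $b\ge\log^2n$ and $s\le S\le3k^ks$. Moreover $S=O(\lambda/\mu)=o(\sqrt{n/\log n})$, which gives $N\ge\sqrt n$, $SN\ge n/5$, and $S/N=o(1/\log n)$. Finally, $qs\ge\lambda+3\ge3$ and
$$
\frac{16Ke^{-qs}}s\le\frac{16}{3e^3}\,K\mu e^{-\lambda}\le\frac12\log n\le\log N.
$$
So the numerical assumptions of Lemma~\ref{lem:cover} hold.

Choose in $G$ disjoint paths $B_1,\dots,B_\tau$ on $\ell$ vertices each, called \emph{tracks}. Among the other vertices of $W$ choose disjoint sets $A_1,\dots,A_S$ of size $N$, indexed modulo $S$, and let $A$ be their union. For $u\in A$ and a $(k-1)$-set $J\subseteq[\tau]$, let $\xi(u,J)$ indicate that $F$ has an edge consisting of $u$ and one vertex from each $B_j$, $j\in J$. These variables depend on disjoint sets of potential edges, so they are independent, and each has mean $q$.

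The strategy has $\Phi$ phases. In each phase every team has a \emph{role} from $\{0,1,\dots,k-1\}$. A phase \emph{serves} a pair $(i,J)$ with $J\in\J_i$ if team $i$ has role $0$ and the teams in $J$ have roles $1,\dots,k-1$ in some order. With independent uniform roles, this happens with probability at least $k^{-k}$. There are at most $n^k$ pairs, so by~\eqref{eq:chernoff} we can fix the roles, without looking at $F$, so that each pair is served by at least $\Phi/(2k^k)$ phases. Call the elements of $[S]$ \emph{slots}, and divide them among the phases, $b$ to each. For every pair $(i,J)$, fix a set $I_{i,J}$ of $s$ slots belonging to phases that serve it.

For each $i\in[\tau]$ and each shift $\sigma\in[S]$, apply Lemma~\ref{lem:cover} to the sequence $A_{1+\sigma},\dots,A_{S+\sigma}$, the sets $I_{i,J}$, and the variables $\xi(u,J)$, where $J\in\J_i$. (If $\J_i$ is empty, take the uniform distribution.) There are at most $n^2$ applications and $N/S\gg\log n$, so a.a.s.\ all of them succeed. Fix such an $F$, and let the teams be given.

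Independently for each $i$ and each agent $x\in X_i$, choose a uniform shift $\sigma$, and then a cover $(u_1(x),\dots,u_S(x))$ from the distribution obtained for $i$ and $\sigma$. Say that $x$ \emph{books} the vertex $u_t(x)$ in the phase to which slot $t$ belongs. Fix a phase and a vertex $u\in A$. Exactly $b$ shifts allow $u$ to be booked in this phase, so the expected number of agents who do so is at most
$$
\frac n4\cdot\frac bS\cdot\frac8N\le10b.
$$
Since $b\ge\log^2n$, by~\eqref{eq:chernoff} we can fix the covers so that no vertex is booked by more than $20b$ agents in any phase.

We can now describe a phase. Join each agent whose team has role $0$ to the $b$ vertices she booked in this phase. By K\H{o}nig's theorem, this bipartite graph is a union of $20b$ matchings. For each of them we perform one \emph{sweep}, as follows. First, in at most $\rt(G)$ rounds, send every matched agent to her vertex and every team $X_j$ with a non-zero role to its track $B_j$. Then, in rounds $\theta=1,\dots,(2\ell)^{k-1}$, the agents on $A$ stand still, and the track of a team with role $c\ge1$ makes the next move of the path strategy exactly when $(2\ell)^{c-1}$ divides $\theta$. After round $\theta$, the placement on such a track is determined by the $c$-th digit from the right of $\theta$ in base $2\ell$. All combinations of these $k-1$ digits occur. Consequently, if we take $k-1$ tracks with distinct non-zero roles, and one agent and one vertex on each, then at some moment of the sweep all these agents are at the respective vertices.

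Let $x\in X_i$ and $J\in\J_i$. Since $x$ chose a cover, $\xi(u_t(x),J)=1$ for some $t\in I_{i,J}$. The phase of slot $t$ serves $(i,J)$, and $x$ spends one of its sweeps on $u_t(x)$. During this sweep, every choice of one agent from each $X_j$, $j\in J$, appears on the other vertices of an edge witnessing $\xi(u_t(x),J)=1$. So all the required meetings take place. There are $20S=O(\lambda/\mu)$ sweeps of $O(\ell^{k-1})$ rounds each, which is $O(\lambda/\rho)$ rounds in total.
\end{proof}

To apply Lemma~\ref{lem:watch} we need a large subgraph in which routing is fast, and a way of bringing agents to it. We use two known results. The first is the case $r=2$ of~\cite[Lemma~2.1]{DP}; see also~\cite{AKS}.

\begin{claim}[\cite{DP}]\label{claim:path}
For every $\delta\in(0,1)$ there is $c$ such that a.a.s.\ $G(n,c/n)$ has a path on at least $\delta n$ vertices.
\end{claim}

\begin{claim}[\cite{bst}]\label{claim:tree}
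Let $U$ and $U'$ be sets of $m\ge1$ vertices in a tree of diameter at most $L$. The agents on $U'$ can be moved onto $U$, in some order, within $L+2(m-1)$ rounds.
\end{claim}

\begin{lemma}\label{lem:hub}
There is a constant $D_0$ such that if $D_0\le D\le n^{1/5}$, then a.a.s.\ $G\in G(n,D/n)$ has a set $W$ of at least $0.7n$ vertices with the following properties.
\begin{enumerate}[(a)]
\item $G[W]$ has a Hamiltonian path, and $\rt(G[W])=O(n^{4/5})$.
\item For every graph $G'\supseteq G$ on $[n]$, any set $Q$ of at most $n/10$ agents on the largest component of $G'$ can be moved into $W$ in $O(n/D)$ rounds on $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $G\supseteq G_1\cup G_2$, where $G_1,G_2\in G(n,D/(2n))$ are independent. Put $h=\floor{n^{2/5}}$ and $L=h\floor{3n/(4h^2)}$, so that $hL=(3/4-o(1))n$. By Claim~\ref{claim:path}, if $D_0$ is large, then a.a.s.\ $G_1$ has a path on $hL$ vertices. Let $W$ be its vertex set, and cut it into paths $P_1,\dots,P_h$ on $L$ vertices each.

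For each pair $i<j$ in turn, look for an edge $e_{ij}=e_{ji}$ of $G_2$ between $P_i$ and $P_j$ that is disjoint from the edges chosen before. Each attempt fails with probability at most $\exp(-D(L-h)^2/(2n))=\exp(-\Omega(n^{1/5}))$, so a.a.s.\ all succeed.

Next, take the at most $0.3n$ vertices outside $W$ one at a time, and try to match each by an edge of $G_2$ to a vertex of $W$ not matched earlier in this step. At least $0.4n$ vertices of $W$ remain unmatched throughout, so each attempt fails with conditional probability at most $e^{-D/5}\le1/D$. By~\eqref{eq:chernoff}, a.a.s.\ at most $2n/D$ attempts fail. Let $W^+$ consist of $W$ and the vertices matched to it.

For (a) we adapt the routing on Cartesian products from~\cite{ACG}. Given a rearrangement of the agents on $W$, form a bipartite multigraph on two copies of $[h]$, with an edge $ij$ for each agent who has to go from $P_i$ to $P_j$. It is $L$-regular. By K\H{o}nig's theorem, the agents split into $L$ classes, each with exactly one agent on every path and exactly one agent bound for every path. Take $h$ of the classes, $Y_1,\dots,Y_h$. Rearrange the agents within the paths so that, for all $i\ne j$, the member of $Y_j$ on $P_i$ stands at the end of $e_{ij}$, and swap along all edges $e_{ij}$. Now $Y_j$ lies on $P_j$. Rearrange within the paths again so that, for all $i\ne j$, the member of $Y_j$ bound for $P_i$ stands at the end of $e_{ij}$, and swap once more. In $O(L)$ rounds the $h$ classes have reached their target paths, and no other agent has changed paths. Doing this $L/h$ times and finally rearranging each path takes $O(L^2/h)=O(n^{4/5})$ rounds.

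For (b), note that the largest component of $G'$ contains $W^+$. Let $U$ be the set of its other vertices, so $|U|\le2n/D$. The graph $G[W^+]$ has diameter $O(L)$, so the component has a spanning tree of diameter $O(L+|U|)$. By Claim~\ref{claim:tree}, in $O(L+|U|)$ rounds we can fill $U$ with agents not in $Q$. Now $Q$ lies in $W^+$. Using (a), move the members of $Q$ who are in $W$ to unmatched vertices of $W$, and then swap along the matching between $W^+\setminus W$ and $W$. This brings $Q$ into $W$, in a total of $O(n^{4/5}+n/D)=O(n/D)$ rounds.
\end{proof}

Combining the last two lemmas gives a statement about all supergraphs of a random graph. Because of this, the hitting time results will need no analysis of the last edges of the process.

\begin{proposition}\label{prop:main}
Fix $k\ge2$, and let $D_0\le D\le n^{1/(10k)}$. Let $G\in G(n,D/n)$ and $F\in H_k(n,D/n^{k-1})$ be independent. Then a.a.s., for every graph $G'\supseteq G$ on $[n]$, there is a strategy on the largest component of $G'$ with
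$$
O\left(\frac{n^{k-1}}D\log\left(2+\frac D{\log n}\right)\right)
$$
rounds in which every $k$-set of its agents meets in $F$.
\end{proposition}

\begin{proof}
Expose $G$ and take $W$ from Lemma~\ref{lem:hub}. We apply Lemma~\ref{lem:watch} to $G[W]$ with
$$
\tau=\floor{n^{1/(5k)}},\qquad \ell=\floor{\frac n{4\tau}},\qquad K=\tau^{k-1},\qquad\rho=\frac D{n^{k-1}},
$$
where $\J_i$ consists of all $(k-1)$-subsets of $[\tau]\setminus\{i\}$. Here $\ell=\Omega(n^{9/10})$, so $\rt(G[W])=O(\ell)$. Also $K\mu\le D$, so $\lambda\le\log(2+D/\log n)$. Finally, $1/\mu=\Theta(\tau^{k-1}/D)$ is both $\Omega(n^{1/(10k)})$ and $O(n^{1/5})$. Thus the lemma applies, and we may fix an $F$ with the property it describes.

Given $G'$, split the agents of its largest component into $20k$ groups of nearly equal sizes. Every $k$-set lies in a union $Q$ of $k$ groups. There are $O(1)$ such unions, each of size at most $n/10$, so it is enough to treat one of them. Move $Q$ into $W$ in $O(n/D)$ rounds.

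Colour $Q$ uniformly at random with $\tau$ colours, $7k^2$ times independently. A given $k$-set has a repeated colour in all the colourings with probability at most $(k^2/\tau)^{7k^2}=o(n^{-k})$. By~\eqref{eq:chernoff}, a.a.s.\ all colour classes have size at most $\ell$. Hence there are $7k^2$ partitions of $Q$ into $\tau$ teams of size at most $\ell$ such that every $k$-subset of $Q$ is spread over $k$ different teams in one of them. Running the strategy of Lemma~\ref{lem:watch} for each partition completes the proof.
\end{proof}

\section{Random graphs}\label{sec:graphs}

Adding edges to a graph cannot increase its acquaintance time or its routing number. Also, $G(n,p)$ can be coupled to contain the union of independent random graphs whose edge probabilities sum to at most $p$. In particular, Proposition~\ref{prop:main} with $k=2$ and $D=pn/2$ shows that for $2D_0\le pn\le n^{1/20}$, a.a.s.\ every connected graph $G'$ on $[n]$ that contains $G\in G(n,p)$ satisfies
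\begin{equation}\label{eq:robust}
\AC(G')=O\left(\frac1p\log\left(2+\frac{pn}{\log n}\right)\right).
\end{equation}
The hitting time result follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Generate the process by giving the edges of $K_n$ independent uniform weights in $[0,1]$ and adding them in increasing order. The edges of weight at most $p=\log n/(2n)$ form a copy of $G(n,p)$. It is a.a.s.\ disconnected, and in that case it is contained in $\G(n,M)$. So~\eqref{eq:robust} gives the upper bound. The lower bound follows from~\eqref{eq:trivial}, since a.a.s.\ $M=(1/2+o(1))n\log n$.
\end{proof}

\begin{rem}
Proposition~\ref{prop:main} also applies below the threshold for connectivity. Together with~\eqref{eq:trivial}, it shows that the giant component of $G(n,p)$ a.a.s.\ has acquaintance time $\Theta(1/p)$ whenever $2D_0\le pn=O(\log n)$.
\end{rem}

For the upper bound in Theorem~\ref{thm:constant}, we first rotate the agents around even cycles, which uses almost all edges in almost all rounds. We then deal with the pairs that were missed. Two more tools are needed. The first is a special case of a theorem of L.~Friedman and Krivelevich~\cite[Theorem~3]{FK}.

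\begin{lemma}[\cite{FK}]\label{lem:cycles}
There are constants $\beta,c>0$ with the following property. If in a graph on $m$ vertices every two disjoint sets of size at least $\beta m$ are joined by an edge, then the graph has a cycle of length $\ell$ for every integer $\ell\in[c\log m,m/2]$.
\end{lemma}

\begin{lemma}\label{lem:routing}
If $pn/\log n\to\infty$, then a.a.s.\ $G\in G(n,p)$ is Hamiltonian and $\rt(G)=O(\log^2n)$.
\end{lemma}

\begin{proof}
A graph from $G(n,2\log n/n)$ is a.a.s.\ Hamiltonian, and by symmetry a uniformly chosen Hamiltonian cycle of it is a uniform Hamiltonian cycle of $K_n$. Take two independent such cycles. They are edge-disjoint with probability $e^{-2}+o(1)$, since the number of common edges is asymptotically Poisson with mean $2$. By a theorem of J.~Friedman~\cite{JF} (for the model in which the permutations are $n$-cycles), a.a.s.\ all eigenvalues of their union other than the largest are at most $2\sqrt3+0.1<4$ in absolute value. The graph $G$ contains an unbounded number of independent trials of this experiment. So a.a.s.\ it has a simple $4$-regular Hamiltonian spanning subgraph with this eigenvalue bound. Finally, by~\cite{ACG}, a $\Delta$-regular graph on $n$ vertices whose non-trivial eigenvalues are at most $\gamma<\Delta$ in absolute value has routing number $O(\Delta^2(\Delta-\gamma)^{-2}\log^2n)$.
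\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:constant}]
Write $d=pn$ and fix $\delta\in(0,1/4)$. It is enough to prove the bound with a factor that tends to $1$ as $\delta\to0$ in place of $1+o(1)$. Implicit constants may depend on $\delta$ and $\eps$. By passing to subsequences, we may treat each range of $p$ separately.

\smallskip
\emph{Case 1: $d\le n^{1/4}$.} Let $G\supseteq G_1\cup G_2\cup G_3$, where the three graphs are independent with edge probabilities $p_1=p_3=\delta p$ and $p_2=(1-2\delta)p$. Put $\eta=\log n/d$ and $\Lambda=\log(1/\eta)$, so that $\Lambda\to\infty$. Let $\ell$ be the least even integer with $p_2\ell^2\ge\Lambda$. Then $n^{3/8}\le\ell\le n^{1/2}$ and $\eta n/\ell\ge n^{1/4}$.

A.a.s.\ $G_1$ satisfies the conclusion of Lemma~\ref{lem:routing}. Let $m=\ceil{3\log n/p_1}=\Theta(\eta n)$. The probability that some two disjoint $m$-sets have no edge of $G_1$ between them is at most $n^{2m}e^{-p_1m^2}=o(1)$. By Lemma~\ref{lem:cycles}, a.a.s.\ every set of at least $m/\beta$ vertices therefore contains a cycle of length $\ell$ in $G_1$. Greedily choose disjoint cycles $C_1,C_2,\dots$ of length $\ell$ in $G_1$ that cover all but $O(\eta n)$ vertices. There are at most $n/\ell$ of them.

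By the prime number theorem, $[\ell,(1+\delta)\ell]$ contains more than $d$ primes. Assign such a prime $a_i$ to each cycle $C_i$, using each prime at most $\ceil{n/(\ell d)}=O(\eta n/\ell)$ times. On $C_i$ we repeat a block of $a_i$ rounds: alternate between the two perfect matchings of $C_i$ for $\ell$ rounds, and then wait for $a_i-\ell$ rounds. In one block, every agent on $C_i$ goes exactly once around it. We do this on all cycles simultaneously for
\begin{equation}\label{eq:first}
\floor{(1+\delta)^2\ell^2}=(1+o(1))\frac{(1+\delta)^2}{1-2\delta}\cdot\frac\Lambda p
\end{equation}
rounds. Suppose that $a_i\ne a_j$ and that $G_2$ has an edge between $C_i$ and $C_j$. By the Chinese remainder theorem, any agent on $C_i$ and any agent on $C_j$ occupy the ends of this edge together within $a_ia_j$ rounds. There is no such edge with probability $(1-p_2)^{\ell^2}\le\eta$, independently for different pairs of cycles. Call two cycles \emph{bad} for each other if they have the same prime or are not joined in $G_2$. By~\eqref{eq:chernoff}, a.a.s.\ each cycle is bad for $O(\eta n/\ell)$ others.

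Let the agents on each cycle form a team, and split the remaining agents into as few \emph{spare} teams of size at most $\ell$ as possible. Give each team a list consisting of all other spare teams and, if it comes from a cycle, the teams of the cycles that are bad for it. The lists have length at most $K=O(\eta n/\ell)$. If two agents from different teams are not yet acquainted, then one of the two teams is on the list of the other.

There are at most $n/\ell+1$ teams. Divide them into ten groups of nearly equal sizes, so that any two groups together have at most $n/(4\ell)$ teams. For each pair of groups apply Lemma~\ref{lem:watch} to $G_1$, with $k=2$, $F=G_3$, and the lists restricted to these groups. This is legitimate because the lists do not depend on $G_3$, and
$$
\mu=\delta p\ell=\Theta\big(\sqrt{d\Lambda/n}\big),\qquad K\mu=O(\eta d)=O(\log n),
$$
so that $\lambda=O(1)$ and $n^{1/3}\le1/\mu=o(\sqrt{n/\log n})$. Hence a.a.s.\ $O(1/p)$ further rounds acquaint all pairs from different teams.

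Finally, route the teams to disjoint subpaths of a Hamiltonian path of $G_1$ and run the path strategy on each. This takes $O(\ell)=O(1/p)$ rounds. Since $\Lambda\to\infty$, the total is asymptotic to~\eqref{eq:first}. As $p\to0$, we have $\Lambda/p=(1+o(1))\log_{1/(1-p)}(d/\log n)$, which finishes this case.

\smallskip
\emph{Case 2: $d>n^{1/4}$.} Write $G=G_1\cup G_2$, where the two graphs are independent with edge probabilities $p_1=\log^2n/n$ and $p_2$ given by $(1-p_1)(1-p_2)=1-p$. Let
$$
T=\ceil{(1+\delta)\log_{1/(1-p_2)}d}=(1+\delta+o(1))\log_{1/(1-p)}\left(\frac d{\log n}\right),
$$
and note that $T=\Theta(\log n/p)=o(n)$. A.a.s.\ $\rt(G_1)=O(\log^2n)$ and $G_1$ has a cycle $C$ through the first $2\floor{n/2}$ vertices. Alternate between the two perfect matchings of $C$ for $T$ rounds, so that each agent on $C$ walks $T$ steps in a fixed direction. Let $\Gamma$ be the graph on the agents formed by the pairs that are still not acquainted. We show that $o(T)$ more rounds suffice for these pairs.

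Write $x_t$ for the position of agent $x$ after round $t$. Fix $x$ on $C$, and consider the other agents $y$ on $C$ that are never next to $x$ along $C$. Let $E_y=\{\{x_t,y_t\}:t\in[T]\}$. Call $y$ a \emph{front} agent if at some time she is fewer than $T$ steps ahead of $x$, in the direction in which $x$ walks. Define \emph{rear} agents in the same way. No $y$ is of both kinds, since her position relative to $x$ changes by at most $2$ per round, she is never next to $x$, and $T=o(n)$.

Suppose that $\{x_t,y_t\}=\{x_{t'},y'_{t'}\}$ with $(t,y)\ne(t',y')$. Then $t\ne t'$, say $t<t'$, and so $y_t=x_{t'}$ and $y'_{t'}=x_t$. Thus $y$ is a front agent and $y'$ is a rear agent. It follows that $|E_y|=T$, and that the sets $E_y$ are pairwise disjoint both among the front agents and among the others. If $xy\in\Gamma$, then $E_y$ contains no edge of $G_2$. So the number of $\Gamma$-neighbours of $x$ on $C$ is at most the sum of two variables, each dominated by $\Bin(n,d^{-1-\delta})$. Each of them is at least $j$ with probability at most $(e\zeta/j)^j$, where
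$$
\zeta=nd^{-1-\delta}\le n^{-\delta/4}/p.
$$
If there is an agent outside $C$, then her expected degree in $\Gamma$ is at most $\zeta$, since every other agent visits $T$ distinct vertices.

Suppose first that $p\le1/\log^3n$. Taking $j=\ceil{(\zeta+1)\log n}$, and using Markov's inequality for the agent outside $C$, we see that a.a.s.\ $\Gamma$ has maximum degree $O((\zeta+1)\log n)$. It is then a union of $O((\zeta+1)\log n)$ matchings. Route each of them in turn onto disjoint edges of $C$. This takes $O((\zeta+1)\log^3n)=O(1/p)=o(T)$ rounds.

Suppose now that $p>1/\log^3n$, so that $\zeta\le n^{-\delta/5}$. Taking $j=\ceil{10/\delta}$, we see in the same way that a.a.s.\ $\Gamma$ is a union of $O(1)$ matchings. Its expected number of edges is at most $n\zeta$, so a.a.s.\ it has at most $n^{1-\delta/6}$ edges. By~\eqref{eq:chernoff}, a.a.s.\ every two vertices of $G$ have at least $n/(3\log^6n)$ common neighbours. Each matching can therefore be handled in a single round. For each of its pairs $xy$, swap $y$ to a common neighbour of the positions of $x$ and $y$, choosing these neighbours distinct and not occupied by agents of the matching. This takes $O(1)=o(T)$ rounds in all.
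\end{proof}

For completeness we include the proof of the lower bound, which follows~\cite{KMP}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:constant}]
Let $T$ be the claimed bound; we may assume that $T\ge1$. Then $T\le\log n/p$, and so
$$
(1-p)^T\ge\frac{3\log^3n}{p^2n}\ge\frac{3T^2\log n}n.
$$
Fix a sequence of $T$ placements of the agents, and expose $G$ in steps. In each step, take a pair of agents that is not acquainted through an edge found so far, and test the untested pairs of vertices it occupies until an edge is found. With conditional probability at least $(1-p)^T$ there is none, and the sequence fails. One edge acquaints at most $T$ pairs of agents, so at least $\binom n2/T$ steps must succeed. Thus the sequence acquaints everybody with probability at most
$$
\exp\left(-\frac{(1-p)^T}T\binom n2\right)\le\exp\left(-\frac32(n-1)T\log n\right)=o\big(n^{-nT}\big).
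$$
There are at most $n^{nT}$ sequences, so a.a.s.\ no strategy with at most $T-1$ rounds works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
For $pn\le n^{1/20}$, apply~\eqref{eq:robust} with $G'=G$, which is a.a.s.\ connected. For larger $p$, apply Theorem~\ref{thm:constant} with edge probability $\min\{p,1/2\}$. The last assertion follows from~\eqref{eq:trivial}, since a.a.s.\ $G$ has $O(pn^2)$ edges.
\end{proof}

\section{Random hypergraphs}\label{sec:hypergraphs}

As noted in~\cite{DP}, the count behind~\eqref{eq:trivial} gives
\begin{equation}\label{eq:trivial_hyper}
\AC^k_r(H)\ge\frac{\binom nk}{|E|\binom rk}-1
\end{equation}
for every connected $r$-uniform hypergraph $H=([n],E)$. For the upper bounds, we find inside $H_r(n,p)$ the two independent structures required by Proposition~\ref{prop:main}. Recall that $d=p\binom{n-1}{r-1}$.

\begin{lemma}\label{lem:hyper}
Fix $2\le k\le r$, and let $d\to\infty$ with $d\le n^{1/(10k)}$. Then a.a.s.\ every connected $r$-uniform hypergraph $H'$ on $[n]$ that contains $H\in H_r(n,p)$ satisfies
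$$
\AC^k_r(H')=O\left(\frac{n^{k-1}}d\log\left(2+\frac d{\log n}\right)\right).
$$
\end{lemma}

\begin{proof}
For every $r$-set $e\subseteq[n]$, toss a red coin for each $2$-subset of $e$ and a blue coin for each $k$-subset of $e$. All coins are independent and succeed with probability $p/2^{r+1}$. Some coin of $e$ succeeds with probability at most $p$, so we may couple the coins with $H$ in such a way that every such $e$ is an edge of $H$.

A given pair has $\binom{n-2}{r-2}$ red coins, so one of them succeeds with probability $\Theta(d/n)$. Likewise, a given $k$-set has a successful blue coin with probability $\Theta(d/n^{k-1})$. All these events are independent. After random thinning we obtain independent $G\in G(n,D/n)$ and $F\in H_k(n,D/n^{k-1})$, where $D=cd$ for a constant $c=c(r)\in(0,1]$, such that every edge of $G$ or $F$ lies inside an edge of $H$. The underlying graph $G'$ of $H'$ is connected and contains $G$, and $k$ agents who meet in $F$ are acquainted in $H'$. The lemma now follows from Proposition~\ref{prop:main}.
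\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
It is known that $H_r(n,p)$ is a.a.s.\ connected if $d-\log n\to\infty$, and a.a.s.\ disconnected if $d-\log n\to-\infty$ (see~\cite{Poole}). In the first case it a.a.s.\ has $O(dn)$ edges, by~\eqref{eq:chernoff}. So (a) follows from Lemma~\ref{lem:hyper} and~\eqref{eq:trivial_hyper}.

For (b), generate the process from independent uniform weights, as in the proof of Theorem~\ref{thm:hitting}. A.a.s.\ the first connected hypergraph contains $H_r(n,p)$ with $d=\frac12\log n$ and is contained in $H_r(n,p)$ with $d=2\log n$. The first inclusion and Lemma~\ref{lem:hyper} give the upper bound. The second inclusion and~\eqref{eq:trivial_hyper} give the lower bound.
\end{proof}

\section{Concluding remarks}

The order of the acquaintance time of $G(n,p)$ is now known at both ends of the range. It is $1/p$ when $pn=O(\log n)$, and $\log n/p$ when $n^{-1/2+\eps}\le p\le1-\eps$. The bound in Theorem~\ref{thm:gnp} is tight in both cases. A strategy with $T$ rounds covers the edges of $K_n$ by $T+1$ copies of $G$, so our upper bounds also apply to the covering problem of~\cite{KMP}. In particular, near the connectivity threshold a.a.s.\ $O(1/p)$ copies of $G(n,p)$ cover $K_n$, in contrast with the dense case studied there.

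For $\log n\ll pn\le n^{1/2}$ we know no lower bound better than~\eqref{eq:trivial}, and a gap of order $\log(pn/\log n)$ remains. The union bound fails there because a strategy with $1/p$ rounds carries about as much information as the graph itself, or more. (A related question, on covering a group by translates of a random set, is studied in~\cite{BJR}.) We expect that the upper bound is the truth.

\begin{conjecture}
Fix $\eps>0$. If $pn/\log n\to\infty$ and $p\le1-\eps$, then for $G\in G(n,p)$, a.a.s.\ $\AC(G)=(1+o(1))\log_{1/(1-p)}(pn/\log n)$.
\end{conjecture}

We have made no attempt to optimize the constant in Theorem~\ref{thm:hitting}. It would be interesting to know whether $\AC(\G(n,M))\log n/n$ converges in probability, and whether the limit exceeds the value $1$ given by~\eqref{eq:trivial}.

\end{document}
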